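\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate,hyperref}

\def\R{\mathbb{R}}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\SS{\mathcal{S}}
\def\eps{\varepsilon}
\def\lb{\lambda}
\def\Om{\Omega}
\def\bO{\mathbf{\Omega}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cp}{cap}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{deff}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title{Spectral Optimization with an Arbitrary Internal Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the problem
$$\min\big\{\lb_k(\Om)\ :\ D\subset\Om\subset\R^d,\ \Om\text{ quasi-open},\ |\Om|\le m\big\}$$
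has a solution for every $k$, every quasi-open set $D$ of finite measure and every $m\ge|D|$. This answers a question of Bucur, Buttazzo and Velichkov. The result holds for all monotone lower semicontinuous functions of finitely many Dirichlet eigenvalues, and for a class of functionals of the whole spectrum. We also bound the extent and the perimeter of the optimal sets, and show that an open optimal set need not exist.
\end{abstract}

\section{Introduction}

Many extremal questions in spectral geometry can be written as
\be\label{pb}
\min\big\{\Phi(\lb(\Om))\ :\ \Om\in\A\big\},
\ee
where $\lb(\Om)=(\lb_j(\Om))_{j\ge1}$ is the spectrum of the Dirichlet Laplacian and $\A$ is a family of subsets of $\R^d$. General references are \cite{bb,hp,vel}.

If $\A$ consists of the quasi-open subsets of a bounded box with measure at most $m$, Buttazzo and Dal Maso \cite{bdm} proved that \eqref{pb} has a solution whenever $\Phi$ is nondecreasing and lower semicontinuous. Without the box, a minimizing sequence may break into pieces which drift apart \cite{buc00}. For functionals of finitely many eigenvalues this difficulty was overcome by Bucur \cite{buc12} and by Mazzoleni and Pratelli \cite{mp}; see also \cite{bm,maz}. These proofs use dilations to compensate for the removal of a part of the domain, and they lead to bounded sets, which can be placed side by side.

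Bucur, Buttazzo and Velichkov \cite{bbv} studied the class
\be\label{adm}
\A=\big\{\Om\subset\R^d\ :\ \Om\text{ quasi-open},\ D\subset\Om,\ 0<|\Om|\le m\big\},
\ee
where $D$ is a given quasi-open set with $|D|\le m$. Here a dilation may destroy the inclusion. Moreover $D$ may be dense, leaving no room for a piece that has drifted away. They proved existence for $\lb_1$. For $\lb_k$ they obtained an alternative which gives existence if $\R^d\setminus D$ contains arbitrarily large balls, and they asked whether a solution exists for every $D$ (Problem 5 in Section 5 of the arXiv version). As far as we recall, the later accounts in the journal version and in \cite{vel} also need a hypothesis on $D$, such as a large ball in its complement or the bound $|D\setminus tD|=O(t-1)$ as $t\downarrow1$.

We show that no hypothesis on $D$ is needed. Theorem \ref{main} gives a solution of \eqref{pb} in the class \eqref{adm} in the following cases, among others.

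\medskip{\it Finitely many eigenvalues.} The cost is $F(\lb_1,\dots,\lb_k)$, where $F$ is lower semicontinuous and nondecreasing in each variable. For $D=\emptyset$ this is the existence theorem of \cite{mp}, which we do not use.

\medskip{\it The whole spectrum.} The cost is a convergent series
$$\sum_{j\ge1}a_j\lb_j\qquad\text{or}\qquad-\sum_{j\ge1}f(\lb_j),$$
where $a_j\ge0$ is nonincreasing and $f\ge0$ is convex and nonincreasing. This covers the maximization of the heat trace, and of $\sum_j\lb_j^{-s}$ for all $s>d/2$. Monotone combinations of finitely many such costs and eigenvalues are allowed too.

\medskip
All these costs satisfy one condition, called (T) below, which limits the influence of the high eigenvalues. We do not know whether (T) can be replaced by monotonicity alone.

The proof rests on two estimates. First, any quasi-open set can be enlarged by a measure $\eps$ so that its first $k$ eigenvalues all decrease by $c\eps$. This replaces the dilations. Second, if one of two pieces is unbounded, they can be made to overlap in a set of small measure $\eps>0$ at a spectral cost $o(\eps)$. Together the two estimates give a strict binding inequality in the spirit of Lions \cite{lions}. The overlap is found by averaging over translations, an idea used by Lieb \cite{lieb} for the first eigenvalue of an intersection.

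It follows that dichotomy never occurs in the minimization of $\lb_k$ when $D$ is essentially unbounded. In Section \ref{squal} we prove that all minimizers of $\lb_k$ are bounded if $D$ is bounded, and have finite perimeter if $D$ has. We also show that, for every $k\ge2$, the existence theorem is false in the class of open sets, even when $D$ is open and bounded and $m>|D|$.

\section{Notations and preliminaries}

Throughout, $d\ge2$. A set is {\it essentially bounded} if it is contained in a ball up to a Lebesgue null set. For capacity and quasi-open sets we refer to \cite{bb,hp}. Sobolev functions are identified with their quasi-continuous representatives, and $H^1_0(\Om)$ consists of the $u\in H^1(\R^d)$ which vanish quasi-everywhere outside $\Om$. We recall that $\{u\ne0\}$ is quasi-open for $u\in H^1(\R^d)$, that countable unions of quasi-open sets are quasi-open, and that a quasi-open null set has zero capacity.

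Pieces at infinite distance from each other are recorded as follows. This device is familiar from isoperimetric problems, see for instance \cite{kmn}.

\begin{deff}
A generalized set is a sequence $\bO=(\Om^p)_{p\ge0}$ of quasi-open subsets of $\R^d$, called sheets, with $0<|\bO|:=\sum_p|\Om^p|<\infty$. The sheets are regarded as lying in distinct copies of $\R^d$. We let $H^1_0(\bO)$ be the Hilbert sum of the spaces $H^1_0(\Om^p)$, and integrals are summed over all copies.
\end{deff}

An ordinary set $\Om$ is identified with $(\Om,\emptyset,\emptyset,\dots)$. The eigenvalues
$$\lb_j(\bO)=\min_{\substack{W\subset H^1_0(\bO)\\ \dim W=j}}\ \max_{u\in W\setminus\{0\}}\frac{\int|\nabla u|^2}{\int u^2}$$
are those of the sheets, listed together, and they do not increase when $\bO$ is enlarged. We denote by $u_j$ orthonormal eigenfunctions, each chosen on a single sheet. For a null set we put $\lb_j=+\infty$.

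We use the Faber--Krahn inequality in dimensions $n=d$ and $n=2d$:
\be\label{fk}
\int u^2\le C(n)\,|\{u\ne0\}|^{2/n}\int|\nabla u|^2,\qquad u\in H^1(\R^n).
\ee
The Dirichlet heat semigroup is dominated by the free one \cite[Chapter 2]{ouh}, so its norm from $L^2$ to $L^\infty$ is at most $(8\pi t)^{-d/4}$. Applying this with $t=1/\mu$ to linear combinations of eigenfunctions gives
\be\label{sup}
\sum_{\lb_j\le\mu}u_j^2\le C(d)\,\mu^{d/2}\qquad\text{a.e.}
\ee

Let $u$ be an eigenfunction with eigenvalue $\lb\le\mu$, and let $\eta$ be bounded and Lipschitz. Testing the equation with $\eta^2u$ gives
\be\label{ims}
\int|\nabla(\eta u)|^2=\int\big(\lb\eta^2+|\nabla\eta|^2\big)u^2.
\ee
For a measurable set $S$, put $S_\tau=\{\dist(\cdot,S)<\tau\}$. The choice $\eta=(1-\dist(\cdot,S)/\tau)_+$ and \eqref{fk} yield
\begin{align}
\int_S\big(|\nabla u|^2+\mu u^2\big)&\le(2\mu+\tau^{-2})\int_{S_\tau}u^2,\label{cac}\\
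\int_Su^2&\le C(d)\,|\bO\cap S_\tau|^{2/d}(\mu+\tau^{-2})\int_{S_\tau}u^2.\label{dec}
\end{align}

The next bounds are well known for bounded domains; see \cite{cy} for the upper one.

\begin{lemma}
There are $c_d,C_d>0$ such that, for every generalized set and every $j$,
\be\label{weyl}
c_d\,(j/|\bO|)^{2/d}\le\lb_j(\bO)\le C_d\,j^{2/d}\lb_1(\bO).
\ee
\end{lemma}

\begin{proof}
The lower bound follows by integrating \eqref{sup} over $\bO$. For the upper bound we may assume $\lb_1=1$, by scaling. Given $\ell\le1$, let $\varphi(x)=\prod_\alpha\sin(\pi(x_\alpha-y_\alpha)/\ell)$. By averaging, $y$ can be chosen with $\int\varphi^2u_1^2\ge2^{-d}$. The zero set of $\varphi$ cuts $\varphi u_1$ into functions of $H^1_0(\bO)$ carried by disjoint cubes of side $\ell$. Their total energy is at most $C\ell^{-2}$, by \eqref{ims}. Hence those with Rayleigh quotient at most $2^{d+1}C\ell^{-2}$ have total mass at least $2^{-d-1}$. By \eqref{sup} each has mass $O(\ell^d)$, so there are at least $c\ell^{-d}$ of them. Take $\ell=\min\{1,(c/j)^{1/d}\}$.
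\end{proof}

\begin{lemma}\label{heavy}
Let $|\bO|\le m$ and $\sigma>0$. Call a unit cube $Q$ of the integer grid, in any copy of $\R^d$, heavy if $|\bO\cap3Q|\ge\sigma$, where $3Q$ is the concentric cube of side $3$. There are at most $3^dm/\sigma$ heavy cubes. If $H$ is their union and $\lb_j\le K$, then
$$\int_{H^c}\big(|\nabla u_j|^2+u_j^2\big)\le C(d)(K+1)^2\sigma^{2/d}.$$
\end{lemma}

\begin{proof}
The cubes $3Q$ cover almost every point $3^d$ times, which gives the first claim. If $Q$ is not heavy, we apply \eqref{cac} to $Q$ and \eqref{dec} to $2Q$, with $\tau=1/2$ and $\mu=K+1$:
$$\int_Q\big(|\nabla u_j|^2+u_j^2\big)\le C(d)(K+1)^2\sigma^{2/d}\int_{3Q}u_j^2.$$
It remains to sum over these cubes.
\end{proof}

\begin{lemma}\label{trunc}
Let $|\bO|\le m$, $\lb_k(\bO)\le K$ and $s>0$. For $i\le k$ put
$$r_i=\max\{-s,\min\{u_i,s\}\},\qquad v_i=u_i-r_i.$$
There is $C_1=C_1(k,m,K)$ such that $\int|\nabla r_i|^2\le C_1s$ and, for all $j\le k$ and all unit vectors $\xi\in\R^j$, the function $v=\sum_{i\le j}\xi_iv_i$ satisfies
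$$\int|\nabla v|^2\le\lb_j+C_1s,\qquad\int v^2\ge1-C_1s.$$
\end{lemma}

\begin{proof}
We have $\|r_i\|_2\le s\sqrt m$ and
$$\int|\nabla r_i|^2=\int\nabla u_i\cdot\nabla r_i=\lb_i\int u_ir_i\le Ks\sqrt m.$$
Write $v=u-r$ with $u=\sum\xi_iu_i$ and $r=\sum\xi_ir_i$. Then $\|r\|_2\le s\sqrt{km}$ and $\int|\nabla r|^2\le kKs\sqrt m$. Moreover $|\int ur|\le\|r\|_2$ and, by the equations, $|\int\nabla u\cdot\nabla r|\le K\|r\|_2$. Expanding the squares gives the result.
\end{proof}

\section{Existence of an optimal set}

Fix a quasi-open set $D$, possibly empty, and $m\in(0,\infty)$ with $|D|\le m$. Let $\G\supset\A$ be the class of generalized sets with $D\subset\Om^0$ and $|\bO|\le m$. By \eqref{weyl} their spectra belong to
$$\SS=\big\{(\lb_j)_{j\ge1}\text{ nondecreasing}\ :\ c_d(j/m)^{2/d}\le\lb_j\le C_dj^{2/d}\lb_1\text{ for all }j\big\}.$$
We give $\SS$ the topology of componentwise convergence. Note that $\SS$ is stable under the componentwise minimum.

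\begin{deff}
A weight is a nonincreasing sequence $a_j\ge0$ with $\sum_ja_jj^{2/d}<\infty$. A function $\Phi:\SS\to(-\infty,+\infty]$ satisfies condition {\rm(T)} if for each $\lb\in\SS$ there are an integer $k\ge1$ and a weight $(a_j)$ such that, for all $\lb'\in\SS$,
\be\tag{T}
\sum_{j>k}a_j(\lb_j'-\lb_j)_+\le\min_{j\le k}(\lb_j-\lb_j')\quad\Longrightarrow\quad\Phi(\lb')\le\Phi(\lb).
\ee
\end{deff}

Thus a gain on the first $k$ eigenvalues pays for a small weighted loss on the others. In particular $\Phi$ is nondecreasing.

\begin{oss}\label{ex}
The following functions are lower semicontinuous and satisfy (T).
\begin{enumerate}[(a)]
\item $F(\lb_1,\dots,\lb_k)$, with $F:(0,\infty)^k\to(-\infty,+\infty]$ lower semicontinuous and nondecreasing in each variable. Take $a_j=0$.
\item $\sum_jb_j\lb_j$, with $(b_j)$ a nonzero weight. Take $k=1$ and $a_j=b_j/b_1$. By \eqref{weyl}, the summability required of a weight is just the convergence of this series.
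\item $-\sum_jf(\lb_j)$, with $f\ge0$ convex and nonincreasing on $(0,\infty)$ and $\sum_jf(j^{2/d})<\infty$. Continuity follows from dominated convergence. With $b_j=-f'(\lb_j+)$, convexity gives
$$\Phi(\lb')-\Phi(\lb)\le\sum_jb_j(\lb_j'-\lb_j),\qquad b_j\lb_j\le2f(\lb_j/2).$$
So $(b_j)$ is a weight, and we argue as in (b). The case $b_1=0$ is trivial.
\item $F(\Phi_1,\dots,\Phi_l)$, with $F$ lower semicontinuous and nondecreasing on $\R^l$, and $\Phi_i$ real-valued, lower semicontinuous and satisfying (T). Take the largest of the integers $k$ and the sum of the weights.
\end{enumerate}
\end{oss}

We begin with a version of the concentration-compactness principle \cite{lions,buc00} which keeps track of all the pieces.

\begin{lemma}\label{comp}
Let $\bO_n\in\G$ with $\sup_n\lb_1(\bO_n)<\infty$. There are a subsequence and $\bO\in\G$ such that
$$|\bO|\le\liminf_n|\bO_n|,\qquad\lb_j(\bO)\le\lim_n\lb_j(\bO_n)\ \text{ for all }j,\qquad|\Om^0\setminus\Om_n^0|\to0.$$
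\end{lemma}

\begin{proof}
By \eqref{weyl} we may assume that $\lb_j(\bO_n)\to\Lambda_j<\infty$ for every $j$. List grid cubes $Q_n^1,Q_n^2,\dots$ in nonincreasing order of $|\bO_n\cap3Q|$, including all those for which this measure is positive. Let $Q_n^0=[0,1]^d$ in the copy of index $0$. Distinct copies are considered to be at infinite distance. After a diagonal extraction, for each pair $i,l$ the distance from $Q_n^i$ to $Q_n^l$ either stays bounded or tends to infinity. The first possibility defines an equivalence relation on the indices. Choose one index in each class, including the index $0$, and call $y_n^p$ a vertex of the corresponding cube, with $y_n^0=0$.

Let $u_{n,j}$ be the eigenfunctions of $\bO_n$. After another extraction, $u_{n,j}(y_n^p+\cdot)$ converges to some $u_j^p$ weakly in $H^1(\R^d)$, strongly in $L^2_{loc}$ and almost everywhere. Put
$$\Om^0=D\cup\bigcup_j\{u_j^0\ne0\},\qquad\Om^p=\bigcup_j\{u_j^p\ne0\}\quad(p\ge1),$$
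the remaining sheets being empty if there are finitely many classes. For almost every $x\in\Om^p$ we have $y_n^p+x\in\bO_n$ for all large $n$. This gives $|\Om^0\setminus\Om_n^0|\to0$. For fixed $R$, any finitely many of the balls $B_R(y_n^p)$ are eventually disjoint. So Fatou's lemma gives the bound on $|\bO|$.

For a unit vector $\xi\in\R^j$ let $w^p=\sum_{i\le j}\xi_iu_i^p\in H^1_0(\Om^p)$. The same disjointness and weak lower semicontinuity give $\sum_p\int|\nabla w^p|^2\le\Lambda_j$. By Lemma \ref{heavy}, the cubes $Q_n^i$ with $i\le3^dm/\sigma$ carry all the mass of $\sum_i\xi_iu_{n,i}$, up to $O(\sigma^{2/d})$ uniformly in $n$. For large $n$ these cubes lie in a fixed finite number of balls $B_R(y_n^p)$, with $R$ fixed. Letting $n\to\infty$ and then $\sigma\to0$, we get $\sum_p\int(w^p)^2\ge1$. Hence $|\bO|>0$ and $\lb_j(\bO)\le\Lambda_j$.
\end{proof}

The next lemma is the substitute for dilations. Stretching $\bO$ itself could add too much measure, since no bound on its perimeter is available. We stretch the sets $\{|u_i|>s\}$ instead.

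\begin{lemma}\label{grow}
There is $c_0=c_0(d,k,m,K)>0$ with the following property. If $|\bO|\le m$, $\lb_k(\bO)\le K$ and $0<\eps\le m$, then there is $\bO'\supset\bO$ such that
$$|\bO'|\le|\bO|+\eps,\qquad\lb_j(\bO')\le\lb_j(\bO)-c_0\eps\quad(j=1,\dots,k).$$
If $\bO$ is an ordinary set, so is $\bO'$.
\end{lemma}

\begin{proof}
Let $\lb_*=c_dm^{-2/d}$, so that $\lb_*\le\lb_1(\bO)\le K$. With $C_1$ as in Lemma \ref{trunc}, define $\beta>0$ by
\be\label{beta}
\big(C_1+2+K(C_1+d)\big)\beta=\lb_*/4.
\ee
By Lemma \ref{heavy} there is $\sigma=\sigma(d,k,m,K)$ such that the union $H$ of the heavy cubes satisfies
$$\sum_{i\le k}\int_{H^c}\big(|\nabla u_i|^2+u_i^2\big)\le\beta.$$
Let $L_\alpha\subset\R$ be the union of the projections of the heavy cubes on the $\alpha$-th axis, and put
$$X_\alpha(x)=|L_\alpha\cap(-\infty,x_\alpha)|,\qquad T_\theta(x)=x+\theta X(x)\quad(\theta\ge0).$$
We let $T_\theta$ act on every copy of $\R^d$. It is a bi-Lipschitz bijection. Its differential is diagonal, with entries in $\{1,1+\theta\}$, and equals $(1+\theta)I$ on $H$. Moreover $\|X\|_\infty\le\sqrt d\,3^dm/\sigma$.

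Given $\tau\in(0,1]$, apply Lemma \ref{trunc} with $s=\beta\tau$ and set
$$\hat v_i=v_i\circ T_\tau^{-1},\qquad\bO'=\bO\cup\bigcup_{i\le k}\{\hat v_i\ne0\}.$$

{\it The eigenvalues.} Let $v$ be as in Lemma \ref{trunc}, $\hat v=v\circ T_\tau^{-1}$ and $t=1+\tau$. Since $|v_i|\le|u_i|$ and $|\nabla v_i|\le|\nabla u_i|$, we have $\int_{H^c}(|\nabla v|^2+v^2)\le\beta$. We change variables and use $1-2\tau\le t^{-2}\le1-\frac34\tau$ and $t^{-d}\ge1-d\tau$:
\begin{align*}
t^{-d}\int|\nabla\hat v|^2&\le t^{-2}\int_H|\nabla v|^2+\int_{H^c}|\nabla v|^2\le\lb_j-\tfrac34\lb_*\tau+(C_1+2)\beta\tau,\\
t^{-d}\int\hat v^2&\ge\int_Hv^2+t^{-d}\int_{H^c}v^2\ge1-(C_1+d)\beta\tau.
\end{align*}
By \eqref{beta} the last quantity is positive, and the quotient is at most $\lb_j-\lb_*\tau/2$. Hence $\lb_j(\bO')\le\lb_j(\bO)-\lb_*\tau/2$.

{\it The measure.} The maps $T_\theta$ have Jacobian at least $1$. Integrating along the segments $\theta\mapsto T_\theta(x)$ therefore gives
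$$\|r\circ T_\tau-r\|_2\le\tau\|X\|_\infty\|\nabla r\|_2$$
for smooth $r$, and by density for $r\in H^1(\R^d)$. For almost every $x$ with $T_\tau(x)\in\{\hat v_i\ne0\}\setminus\bO$, we have $|r_i(x)|=s$ and $r_i(T_\tau(x))=0$. Consequently
$$|\{\hat v_i\ne0\}\setminus\bO|\le\frac{2^d}{s^2}\int|r_i\circ T_\tau-r_i|^2\le\frac{2^dC_1\|X\|_\infty^2}{\beta}\,\tau.$$
So $|\bO'\setminus\bO|\le C_2\tau$, with a constant $C_2(d,k,m,K)$ which we may take larger than $m$. Choose $\tau=\eps/C_2$.
\end{proof}

We now merge two sheets $A=\Om^p$ and $B=\Om^q$, $p<q$, of a generalized set $\bO$. For $x\in\R^d$, let $\bO_x$ be obtained by replacing $A$ with $A\cup(B+x)$ and $B$ with $\emptyset$. Then
$$|\bO_x|=|\bO|-g(x),\qquad g(x):=|A\cap(B+x)|.$$

\begin{lemma}\label{overlap}
Suppose that $A$ and $B$ have positive measure and are not both essentially bounded. For every weight $(a_j)$ there is a sequence $x_h\in\R^d$ such that $g(x_h)>0$, $g(x_h)\to0$ and
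$$\sum_{j\ge1}a_j\big(\lb_j(\bO_{x_h})-\lb_j(\bO)\big)_+=o\big(g(x_h)\big).$$
\end{lemma}

\begin{proof}
{\it Step 1: a trace bound.} Fix $n$ and put $\mu=\mu_n=C_dn^{2/d}\lb_1(A)$. Both $\lb_n(\bO)$ and $\lb_n(\bO_x)$ are at most $\lb_n(A)\le\mu$. Let $U,V:\R^d\to\R^n$ be the restrictions of $(u_1,\dots,u_n)$ to the copies of index $p$ and $q$. Put $V_x=V(\cdot-x)$ and
$$e_U=|\nabla U|^2+\mu|U|^2,\qquad e_V=|\nabla V|^2+\mu|V|^2,\qquad I_n(x)=2\int\sqrt{e_U(y)\,e_V(y-x)}\,dy.$$
We claim that
\be\label{trace}
\sum_{j\le n}\big(\lb_j(\bO_x)-\lb_j(\bO)\big)_+\le I_n(x).
\ee
Moving the eigenfunctions of $B$ to $B+x$, we obtain $n$ functions in $H^1_0(\bO_x)$. Their mass and energy matrices are $I+P$ and $\Lambda+R$, where $\Lambda={\rm diag}(\lb_1(\bO),\dots,\lb_n(\bO))$ and
$$P=\int(U\otimes V_x+V_x\otimes U),\qquad R=\sum_\alpha\int(\partial_\alpha U\otimes\partial_\alpha V_x+\partial_\alpha V_x\otimes\partial_\alpha U).$$
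Let $Y=|R|+\mu|P|$, where $|\cdot|$ is the absolute value of a symmetric matrix. By the triangle inequality for the trace norm,
$$\tr Y\le2\int\big(|\nabla U||\nabla V_x|+\mu|U||V_x|\big)\le I_n(x).$$
Let $\nu_1\le\dots\le\nu_n$ be the eigenvalues of $\Lambda+Y$. Then $\nu_j\ge\lb_j(\bO)$ and $\sum_j(\nu_j-\lb_j(\bO))=\tr Y$. So it is enough to show that $\lb_j(\bO_x)\le\nu_j$. This is clear if $\nu_j\ge\mu$. If $\nu_j<\nu<\mu$, the quadratic form
$$\Lambda+R-\nu(I+P)\le\Lambda+Y-\nu I$$
is negative definite on a subspace of dimension $j$. The corresponding functions form a $j$-dimensional space with Rayleigh quotients below $\nu$. Letting $\nu\downarrow\nu_j$ proves \eqref{trace}.

\medskip{\it Step 2: choice of a radius.} Put
$$G(t)=\int_{|x|>t}g(x)\,dx=\big|\{(y,z)\in A\times B:|y-z|>t\}\big|.$$
This function is nonincreasing and tends to $0$. By the hypothesis on $A$ and $B$ it is everywhere positive. Let $\tau=\tau(t)=G(t)^{1/(4d)}$. There are arbitrarily large $t$ such that
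\be\label{good}
G(t+5\tau)\ge G(t)/2.
\ee
Otherwise, for large $t_0$, the sequence $t_{i+1}=t_i+5\tau(t_i)$ would satisfy $G(t_i)\le2^{-i}G(t_0)$. It would then be bounded, and $G$ would vanish at its limit.

\medskip{\it Step 3: decay in the product space.} Fix $t$ satisfying \eqref{good}, and let
$$E(\rho)=\iint_{|y-z|>\rho}|U(y)|^2|V(z)|^2\,dy\,dz.$$
By \eqref{sup}, $E(t)\le C\mu^dG(t)$. In this step $C$ depends only on $d$. For $\rho\ge t$ put $\eta(y,z)=\min\{1,(|y-z|-\rho)_+/\tau\}$. If $u,v$ are components of $U,V$, the function $\eta(y,z)u(y)v(z)\in H^1(\R^{2d})$ vanishes outside a set of measure at most $G(t)=\tau^{4d}$. Apply \eqref{fk} in $\R^{2d}$, then \eqref{ims} in each of the two variables, and sum over the components. This gives
\be\label{iter}
E(\rho+\tau)\le C\tau^4(\mu+\tau^{-2})E(\rho).
\ee
Next we apply \eqref{cac}, first in $y$ and then in $z$:
$$\iint_{|y-z|>t+5\tau}e_U(y)\,e_V(z)\,dy\,dz\le(2\mu+\tau^{-2})^2E(t+3\tau).$$
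If $\mu\ge\tau^{-2}$, the right-hand side is at most $9\mu^2E(t)\le C\mu^{d+2}G(t)$. If $\mu<\tau^{-2}$, three applications of \eqref{iter} bound it by $C\tau^{-4}\tau^6E(t)\le C\tau^2\mu^dG(t)$.

Put $\theta_n(t)=1$ in the first case and $\theta_n(t)=\tau/\mu_n$ in the second. The product $e_U(y)e_V(z)$ vanishes almost everywhere outside $A\times B$. So the Cauchy--Schwarz inequality and \eqref{good} give
\be\label{avg}
\int_{|x|>t+5\tau}I_n(x)\,dx\le C\,\theta_n(t)\,\mu_n^{1+d/2}\int_{|x|>t+5\tau}g(x)\,dx.
\ee

\medskip{\it Step 4: averaging.} Let $\mathcal I=\sum_n(a_n-a_{n+1})I_n$. By \eqref{trace} and summation by parts,
$$\sum_ja_j\big(\lb_j(\bO_x)-\lb_j(\bO)\big)_+\le\mathcal I(x).$$
By \eqref{avg}, the integral of $\mathcal I$ over $\{|x|>t+5\tau\}$ is at most $\delta(t)$ times that of $g$, where
$$\delta(t)=C\sum_n(a_n-a_{n+1})\,\theta_n(t)\,\mu_n^{1+d/2}.$$
The integral of $g$ is positive. Hence there is $x$ with $|x|>t$, $g(x)>0$ and $\mathcal I(x)\le\delta(t)g(x)$.

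Now $\mu_n^{1+d/2}$ is a constant multiple of $n^{1+2/d}$, and
$$\sum_n(a_n-a_{n+1})n^{1+2/d}\le(1+2/d)\sum_ja_jj^{2/d}<\infty.$$
Moreover $\theta_n(t)\le1$ as soon as $\tau\le\mu_1$, and $\theta_n(t)\to0$ for each $n$ as $t\to\infty$. By dominated convergence $\delta(t)\to0$. Finally $g(x)\to0$ as $|x|\to\infty$, because $A$ and $B$ have finite measure.
\end{proof}

\begin{prop}\label{bind}
Suppose that $\bO\in\G$ has two sheets of positive measure which are not both essentially bounded. For every $k$ and every weight $(a_j)$ there is $\bO'\in\G$ with $|\bO'|<|\bO|$ and
$$\sum_{j>k}a_j\big(\lb_j(\bO')-\lb_j(\bO)\big)_+<\min_{j\le k}\big(\lb_j(\bO)-\lb_j(\bO')\big).$$
\end{prop}

\begin{proof}
Apply Lemma \ref{overlap} to the weight obtained by adding $1$ to $a_1,\dots,a_k$, and write $g_h=g(x_h)$. Since $p<q$, we have $\bO_{x_h}\in\G$. Enlarge $\bO_{x_h}$ by Lemma \ref{grow}, with $K=\lb_k(A)$ and $\eps=g_h/2$. The resulting set $\bO'$ has measure at most $|\bO|-g_h/2$. Enlarging raises no eigenvalue, so the left-hand side above is $o(g_h)$. The right-hand side is at least $c_0g_h/2-o(g_h)$. It suffices to take $h$ large.
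\end{proof}

\begin{teo}\label{main}
Let $D\subset\R^d$ be any quasi-open set, and let $m\in(0,\infty)$ with $|D|\le m$. If $\Phi$ is lower semicontinuous and satisfies {\rm(T)}, then the problem
$$\min\big\{\Phi(\lb(\Om))\ :\ \Om\text{ quasi-open},\ D\subset\Om,\ 0<|\Om|\le m\big\}$$
has a solution with $|\Om|=m$, and its value equals the infimum over $\G$. In particular this holds for $\lb_k$, for every $k$, and for all the costs of Remark \ref{ex}.
\end{teo}

\begin{proof}
Write $J(\bO)=\Phi(\lb(\bO))$ and $\alpha=\inf_\G J$. We first note that, for sets in $\G$,
\be\label{lsc}
\lb_j(\bO)\le\liminf_n\lb_j(\bO_n)\ \text{ for all }j\quad\Longrightarrow\quad J(\bO)\le\liminf_nJ(\bO_n).
\ee
Indeed the componentwise minimum of $\lb(\bO)$ and $\lb(\bO_n)$ converges to $\lb(\bO)$ in $\SS$, and $\Phi$ is nondecreasing and lower semicontinuous.

Take a minimizing sequence in $\G$. If $\lb_1$ is unbounded along it, \eqref{lsc} shows that every set in $\A$ has cost $\alpha$, and we are done. Otherwise Lemma \ref{comp} and \eqref{lsc} give $\bO_*\in\G$ with $J(\bO_*)=\alpha$. By the same two facts, the class
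$$\{\bO\in\G\ :\ J(\bO)=\alpha,\ \lb_1(\bO)\le\lb_1(\bO_*)\}$$
has an element $\bO$ of least measure.

Let $k$ and $(a_j)$ be given by (T) at the point $\lb(\bO)$. If Proposition \ref{bind} applied to $\bO$, it would produce an element of the same class with smaller measure. Therefore either only one sheet of $\bO$ has positive measure, or all sheets are essentially bounded. In both cases there are vectors $x_p$, with $x_0=0$, such that the sets $\Om^p+x_p$ have pairwise null intersections.

Their union $\Om$ belongs to $\A$. The translations embed $H^1_0(\bO)$ in $H^1_0(\Om)$ and preserve mass and energy. Hence $\lb_j(\Om)\le\lb_j(\bO)$ for all $j$, and $J(\Om)=\alpha$. If $|\Om|<m$, replace $\Om$ with $\Om\cup B_r(0)$ for a suitable $r$.
\end{proof}

We call $F:(0,\infty)^k\to\R$ {\it strictly increasing} if it is nondecreasing and $F(\lb')<F(\lb)$ whenever $\lb_j'<\lb_j$ for all $j\le k$. The function $F=\lb_k$ is an example. For such costs an unbounded constraint forces compactness.

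\begin{prop}
Let $F$ be lower semicontinuous and strictly increasing, and suppose that $D$ is not essentially bounded. Then every minimizing sequence $\Om_n\in\A$ for $F(\lb_1,\dots,\lb_k)$ has a subsequence such that $|\Om_n\triangle\Om|\to0$ for some optimal set $\Om$.
\end{prop}

\begin{proof}
Since $\lb_1(\Om_n)\le\lb_1(D)$, Lemma \ref{comp} applies. Its limit $\bO$ is optimal in $\G$, by \eqref{lsc} and Theorem \ref{main}. Lemma \ref{grow} then gives $|\bO|=m$. The sheet $\Om^0$ is not essentially bounded, so by Proposition \ref{bind} all the other sheets are null. Hence $\Om^0$ is optimal and $|\Om^0|=m\ge|\Om_n|$. It follows that $|\Om_n\setminus\Om^0|\le|\Om^0\setminus\Om_n|\to0$.
\end{proof}

\section{Qualitative properties of the optimal sets}\label{squal}

In \cite{bbv}, boundedness and finite perimeter are obtained for the first eigenvalue with a penalized measure. Lemma \ref{grow} allows us to treat the constrained problem directly, for every $k$.

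Fix $k$, and call $\Om\in\A$ {\it efficient} if no $\Om'\in\A$ satisfies $\lb_j(\Om')<\lb_j(\Om)$ for all $j\le k$. Every minimizer of a strictly increasing $F$ is efficient. For any $F$ as in Remark \ref{ex}(a), some minimizer is efficient. To see this, take a minimizer $\Om_*$ and apply Theorem \ref{main} to the cost which equals $\lb_1+\dots+\lb_k$ if $\lb_j\le\lb_j(\Om_*)$ for all $j\le k$, and $+\infty$ otherwise.

In this section the constants $c,C$ depend only on $d$, on $k$, on an upper bound for $m$ and on an upper bound $K$ for $\lb_k(\Om)$. If $|D|>0$ one can take $K=\lb_k(D)$.

\subsection{Inward minimality}

Efficient sets have the following property, which is a form of the shape subsolution property of \cite{buc12}.

\begin{lemma}\label{sub}
If $\Om$ is efficient, then $|\Om|=m$, and every quasi-open $\omega$ with $D\subset\omega\subset\Om$ satisfies
$$|\Om\setminus\omega|\le C\max_{j\le k}\big(\lb_j(\omega)-\lb_j(\Om)\big).$$
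\end{lemma}

\begin{proof}
The first claim is immediate from Lemma \ref{grow}. The second is trivial if $|\Om\setminus\omega|=0$, and also if $\lb_k(\omega)>K+1$, provided $C\ge m$. In the remaining case apply Lemma \ref{grow} to $\omega$ with $\eps=|\Om\setminus\omega|$. The enlarged set belongs to $\A$, so $\lb_j(\omega)-c_0\eps\ge\lb_j(\Om)$ for some $j\le k$.
\end{proof}

\subsection{The optimal sets stay close to the constraint}

\begin{prop}\label{near}
Let $\Om$ be efficient and $0<r\le1$. Up to a null set, $\Om\setminus(D+B_r)$ is covered by at most $Cr^{-2d}(m-|D|)$ balls of radius $2r$. In particular $\Om$ is essentially bounded if $D$ is bounded.
\end{prop}

\begin{proof}
Suppose that $B_r(x)\cap D=\emptyset$, and put $\phi(\rho)=|\Om\cap B_\rho(x)|$. We show by a De Giorgi iteration that
\be\label{dens}
\phi(r/2)>0\quad\Longrightarrow\quad\phi(r)\ge cr^{2d}.
\ee
For $\rho,\tau>0$ with $\rho+2\tau\le r$, let
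$$\omega=\Om\setminus\overline{B_\rho(x)},\qquad\eta=\min\{1,\dist(\cdot,B_\rho(x))/\tau\},\qquad\delta=\sum_{i\le k}\int_{B_{\rho+\tau}(x)}u_i^2.$$
Note that $D\subset\omega$. If $u=\sum_{i\le j}\xi_iu_i$ with $|\xi|=1$ and $j\le k$, then $\eta u\in H^1_0(\omega)$, $\int\eta^2u^2\ge1-\delta$ and
$$\int|\nabla(\eta u)|^2=\int\eta^2u\sum_{i\le j}\xi_i\lb_iu_i+\int|\nabla\eta|^2u^2\le\lb_j(\Om)+(K+\tau^{-2})\delta.$$
If $\delta\le1/2$, Lemma \ref{sub} gives $\phi(\rho)\le C\tau^{-2}\delta$. If $\delta>1/2$, this inequality is trivial. Estimating $\delta$ by \eqref{dec} and \eqref{sup}, we obtain
$$\phi(\rho)\le C\tau^{-4}\phi(\rho+2\tau)^{1+2/d}.$$
Thus the numbers $\phi_n=\phi\big(\frac r2(1+2^{-n})\big)$ satisfy $\phi_{n+1}\le Cr^{-4}16^n\phi_n^{1+2/d}$. If $Cr^{-4}\phi_0^{2/d}\le16^{-d/2}$, induction gives $\phi_n\le16^{-nd/2}\phi_0$, and so $\phi(r/2)=0$. This proves \eqref{dens}.

Choose a maximal $2r$-separated family among the density points of $\Om$ outside $D+B_r$. The balls of radius $r$ around these points are disjoint. By \eqref{dens}, each contains a part of $\Om\setminus D$ of measure at least $cr^{2d}$. This bounds their number, and the balls of radius $2r$ give the covering.
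\end{proof}

\subsection{A bound on the perimeter}

The following argument is the truncation method of \cite{ac,buc12,bbv}, combined with Lemma \ref{sub}.

\begin{prop}
If $\Om$ is efficient, then $P(\Om;\R^d\setminus\overline D)\le C$ and $P(\Om)\le P(D)+C$.
\end{prop}

\begin{proof}
With the notation of Lemma \ref{trunc}, put $\omega_s=D\cup\bigcup_{i\le k}\{v_i\ne0\}$. For small $s$ that lemma gives $\lb_j(\omega_s)\le\lb_j(\Om)+Cs$ for $j\le k$. Hence $|\Om\setminus\omega_s|\le Cs$, by Lemma \ref{sub}.

The function $\psi_s=\max_i|r_i|/s$ has values in $[0,1]$. It equals $1$ on $\omega_s\setminus D$, vanishes outside $\Om$, and satisfies $\int|\nabla\psi_s|^2\le C/s$. Therefore $\psi_s\to1_\Om$ in $L^1(\R^d\setminus D)$ and
$$\int_{\R^d\setminus D}|\nabla\psi_s|\le|\Om\setminus\omega_s|^{1/2}\|\nabla\psi_s\|_2\le C.$$
The first bound follows from the lower semicontinuity of the total variation.

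If $P(D)<\infty$, take smooth functions $0\le\chi_n\le1$ converging to $1_D$ in $L^1$ and almost everywhere, with $\int|\nabla\chi_n|\to P(D)$. Then
$$\big|\nabla\big(\chi_n+(1-\chi_n)\psi_s\big)\big|\le|\nabla\chi_n|+(1-\chi_n)|\nabla\psi_s|.$$
Letting $n\to\infty$ and then $s\to0$ gives the second bound.
\end{proof}

\subsection{An open constraint does not give an open optimal set}

For $k=1$ and a quasi-connected $D$, the solutions of the penalized problem are open \cite{bbv}. For higher eigenvalues the quasi-open sets in Theorem \ref{main} cannot be avoided.

\begin{prop}\label{noopen}
For every $k\ge2$ there are a bounded open set $D$ and $m>|D|$ such that $\lb_k$ does not attain its infimum among the open sets of $\A$.
\end{prop}

\begin{proof}
Let $S=\overline{B_1}\cap\{x_d=0\}$. Take closed balls $Z_n\subset B_1$ whose centres form a dense subset of $S$ and whose radii tend to zero, with $\sum_n\cp(Z_n)$ small. The set $A=B_1\setminus\bigcup_nZ_n$ is quasi-open, and $A_0=A\setminus S$ is open with $|A_0|=|A|$. If the sum of the capacities is small enough, then $\lb_1(A)<\lb_2(B_1)$. To see this, test with the first eigenfunction of $B_1$ multiplied by $1-\psi$, where $\psi$ is the capacitary potential of $\bigcup_nZ_n$. We can thus choose $\varrho>0$ and then $r\in(0,1]$ such that
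\be\label{order}
\lb_1(A)<\lb_1(B_\varrho)<\min\{\lb_2(B_{1+r}),\lb_2(B_{\varrho+r})\}.
\ee
Let $D$ be the union of $B_\varrho$ and of $k-1$ translates of $A_0$, at large mutual distances. Let $m=|D|+\eps$ with $\eps>0$ small, and let $B'$ be the ball concentric with $B_\varrho$ of measure $|B_\varrho|+\eps$. Replacing $B_\varrho$ with $B'$ and each $A_0$ with $A$ shows that
$$\alpha:=\min_\A\lb_k\le\lb_1(B')<\lb_1(B_\varrho).$$

Let $\Om$ be any optimal set. The constant in Proposition \ref{near} does not depend on $\eps\le1$. So, for small $\eps$, we have $\Om\subset D+B_r$ up to a null set. Hence $\Om$ splits into $k$ separated parts, lying in translates of $\overline{B_{1+r}}$ and in $\overline{B_{\varrho+r}}$. By \eqref{order} each part has $\lb_2>\alpha$, and therefore each part has $\lb_1\le\alpha$. The part containing $B_\varrho$ has measure at most $|B'|$. By the sharp Faber--Krahn inequality its measure is exactly $|B'|$, and $\alpha=\lb_1(B')$. The other parts must then agree almost everywhere with the translates of $A_0$.

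Suppose that $\Om$ is open, and translate one of these other parts back to the origin. It cannot meet the interior of any $Z_n$ or the exterior of $\overline{B_1}$. Being open, it misses the closure of their union, which contains $S\cup\partial B_1$. Its first eigenvalue is therefore at least
$$\lb_1(B_1\setminus S)=\lb_2(B_1\setminus S)\ge\lb_2(B_1)>\alpha,$$
a contradiction.

Finally, the infimum over open sets is also $\alpha$. Indeed, in the competitor above we may replace $A$ with the open set $B_1\setminus\bigcup_{n\le N}Z_n$, shrink $B'$ to restore the measure, and let $N\to\infty$.
\end{proof}

\section{Open problems and complements}

\begin{enumerate}
\item Does Theorem \ref{main} hold for every nondecreasing lower semicontinuous function of the whole spectrum, as it does in a bounded box? We have neither a proof nor a counterexample, even for $D=\emptyset$. Lemma \ref{comp} and \eqref{lsc} still give a minimizer $\bO\in\G$. It would suffice to find $\Om\in\A$ with $\lb_j(\Om)\le\lb_j(\bO)$ for all $j$ simultaneously. Proposition \ref{bind} gives such inequalities for any finite number of indices, and controls the others only in a weighted sum.

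\item The set $D$ in Proposition \ref{noopen} is disconnected and has a very irregular boundary. Is there an open minimizer of $\lb_k$ when $D$ is smooth? To our knowledge this is unsettled for general $k$ already when $D=\emptyset$; see \cite{bmpv,kl} for partial results.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ac} H.~W. Alt, L.~A. Caffarelli: {\it Existence and regularity for a minimum problem with free boundary.} J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{buc00} D. Bucur: {\it Uniform concentration-compactness for Sobolev spaces on variable domains.} J. Differential Equations 162 (2000), 427--450.

\bibitem{buc12} D. Bucur: {\it Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian.} Arch. Ration. Mech. Anal. 206 (2012), 1073--1083.

\bibitem{bb} D. Bucur, G. Buttazzo: {\it Variational Methods in Shape Optimization Problems.} Birkh\"auser, Boston, 2005.

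\bibitem{bbv} D. Bucur, G. Buttazzo, B. Velichkov: {\it Shape optimization problems with internal constraint.} arXiv:1109.2413. Journal version: {\it Spectral optimization problems with internal constraint.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013), 477--495.

\bibitem{bm} D. Bucur, D. Mazzoleni: {\it A surgery result for the spectrum of the Dirichlet Laplacian.} arXiv:1410.5179.

\bibitem{bmpv} D. Bucur, D. Mazzoleni, A. Pratelli, B. Velichkov: {\it Lipschitz regularity of the eigenfunctions on optimal domains.} Arch. Ration. Mech. Anal. 216 (2015), 117--151.

\bibitem{bdm} G. Buttazzo, G. Dal Maso: {\it An existence result for a class of shape optimization problems.} Arch. Ration. Mech. Anal. 122 (1993), 183--195.

\bibitem{cy} Q.-M. Cheng, H. Yang: {\it Bounds on eigenvalues of Dirichlet Laplacian.} Math. Ann. 337 (2007), 159--175.

\bibitem{hp} A. Henrot, M. Pierre: {\it Variation et Optimisation de Formes.} Springer, Berlin, 2005.

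\bibitem{kmn} H. Kn\"upfer, C.~B. Muratov, M. Novaga: {\it Low density phases in a uniformly charged liquid.} Comm. Math. Phys. 345 (2016), 141--183.

\bibitem{kl} D. Kriventsov, F. Lin: {\it Regularity for shape optimizers: the degenerate case.} Comm. Pure Appl. Math. 72 (2019), 1678--1721.

\bibitem{lieb} E.~H. Lieb: {\it On the lowest eigenvalue of the Laplacian for the intersection of two domains.} Invent. Math. 74 (1983), 441--448.

\bibitem{lions} P.-L. Lions: {\it The concentration-compactness principle in the calculus of variations. The locally compact case, part 1.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145.

\bibitem{maz} D. Mazzoleni: {\it Boundedness of minimizers for spectral problems in $\R^N$.} Rend. Sem. Mat. Univ. Padova 135 (2016), 207--221.

\bibitem{mp} D. Mazzoleni, A. Pratelli: {\it Existence of minimizers for spectral problems.} J. Math. Pures Appl. 100 (2013), 433--453.

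\bibitem{ouh} E.~M. Ouhabaz: {\it Analysis of Heat Equations on Domains.} Princeton University Press, 2005.

\bibitem{vel} B. Velichkov: {\it Existence and Regularity Results for Some Shape Optimization Problems.} Edizioni della Normale, Pisa, 2015.

\end{thebibliography}

\end{document}
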